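\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\title{A note on the free cumulants of Tamari intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Tam}{\operatorname{\mathbf{Tam}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\xb}{\overline{x}}
\newcommand{\yb}{\overline{y}}

\begin{document}
\maketitle

\begin{abstract}
  Chapoton's polynomial $\DD_n(x,y,\yb,\xb)$ counts the intervals of the
  Tamari lattice according to four kinds of cover relations. He proved that
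  it becomes symmetric in $x,y,\yb$ when $\xb=1$, and conjectured that the
  full polynomial is symmetric in $x$ and $\xb$.

  We show that both statements come from a larger symmetry: from the third
  one on, the free cumulants of the sequence $\DD_n$ are symmetric in all
  four variables, and even in five after homogenization. The proof uses a
  catalytic equation for the complete generating series, which is
  algebraic. We also obtain his conjecture on Motzkin numbers, a product
  formula, and the reality of the roots of three specializations.
\end{abstract}

\section{Valence polynomials and free cumulants}

Let $P$ be a finite poset. Its intervals, seen as pairs $(S,T)$ with
$S\leq T$, form a poset $\Int(P)$ for the componentwise order. Following
\cite{note}, the \emph{monomial} of $(S,T)$ is the product of
\begin{itemize}
\item one factor $x$ for each upper cover $S'$ of $S$ such that $S'\leq T$,
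\item one factor $y$ for each upper cover of $T$,
\item one factor $\yb$ for each lower cover of $S$,
\item one factor $\xb$ for each lower cover $T'$ of $T$ such that $S\leq T'$.
\end{itemize}
Thus $x$ and $\xb$ count the atoms and the coatoms of the interval. The
\emph{valence polynomial} $\DD_P(x,y,\yb,\xb)$ is the sum of these monomials.
By the degree of an interval in some of the variables, we mean that of its
monomial. If $P$ is self-dual, then $\DD_P$ is invariant under the
\emph{simultaneous} exchange $x\leftrightarrow\xb$, $y\leftrightarrow\yb$.

\medskip

Now let $D_1=1,D_2,D_3,\dots$ be any sequence of polynomials, and let
$\Phi=\sum_{n\geq1}D_nt^n$. There is a unique series
$R(s)=1+\sum_{k\geq 1}r_ks^k$ such that $\Phi=tR(\Phi)$. By Lagrange inversion,
\begin{equation}
  \label{lagrange}
  D_n=\frac1n\,[s^{n-1}]\,R(s)^n .
\end{equation}
We call the $r_k$ the \emph{free cumulants} of the sequence. They are those of
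free probability \cite{NS}, with $D_{n+1}$ in the role of the $n$th moment. For
example,
\begin{gather*}
  D_2=r_1,\qquad D_3=r_2+r_1^2,\qquad D_4=r_3+3r_1r_2+r_1^3,\\
  D_5=r_4+4r_1r_3+2r_2^2+6r_1^2r_2+r_1^4 .
\end{gather*}
A permutation of the variables fixes all the $D_n$ if and only if it fixes all
the $r_k$.

\section{The Tamari lattices}

We keep the conventions of \cite{note}. The elements of $\Tam_n$ are the plane
binary trees with $n$ internal vertices, simply called vertices. One goes up by
rotating the edge between a vertex and its right child, so that the right comb
is the minimum. From now on, $\Phi$, $R$ and $r_k$ refer to the sequence
$\DD_n=\DD_{\Tam_n}$.

Tamari intervals were counted in \cite{slc}. The main theorem of \cite{note},
obtained by a large elimination, says that $\DD_n(x,y,\yb,1)$ and
$\DD_n(1,y,\yb,\xb)$ are symmetric in their three variables. The case
$x=\xb=1$, which amounts to counting by canopies, has since been treated
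bijectively by Fusy and Humbert \cite{FH} and by Fang, Fusy and Nadeau
\cite{FFN}. Bostan, Chyzak and Pilaud \cite{BCP} found a product formula for
the coefficients of $\DD_n(1,z,z,1)$. As far as we know, no equation was
available that keeps both $x$ and $\xb$. Finding one is a question
of \cite[\S4.1]{note}.

\medskip

The first two free cumulants are
\begin{equation}
  \label{r12}
  r_1=y+\yb+x\xb,\qquad r_2=y\yb+x\xb\,(y+\yb+y\yb).
\end{equation}
The next ones are much more symmetric. If $e_1,\dots,e_5$ are the elementary
symmetric functions of the five quantities $1,x,y,\yb,\xb$, then
\begin{equation*}
  r_3=e_1e_5,\qquad r_4=e_3e_5,\qquad r_5=(e_1e_4+2e_5)\,e_5 .
\end{equation*}
Our main result is that this pattern continues.

\begin{theorem}
  \label{main}
  There is an algebraic series $\Omega(s)=1+e_4s^2+\sum_{k\geq3}\omega_ks^k$,
  in which $\omega_k$ is a symmetric polynomial in five variables, homogeneous
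  of degree $2k$ and divisible by $e_5$, such that
  \begin{equation}
    \label{eq_main}
    R(s)=\Omega(s)+(y+\yb+x\xb)\,s+y\yb\,(1-x-\xb)\,s^2
  \end{equation}
  when the five variables are set to $1,x,y,\yb,\xb$.

  In particular, $r_k$ is totally symmetric in $x,y,\yb,\xb$ for every
  $k\geq3$, and $\Phi$ is algebraic over $\QQ(t,x,y,\yb,\xb)$.
\end{theorem}

The series $\Omega$ is defined by an explicit equation in
Section~\ref{quartic}, and the theorem is proved in Section~\ref{algebraic}.
The proof can be checked by hand and does not use the theorem of \cite{note}.

The only obstructions to a total symmetry of the $\DD_n$ are therefore $r_1$
and $r_2$. For $\xb=1$, these become $x+y+\yb$ and $xy+x\yb+y\yb+xy\yb$, and
similarly for $x=1$. This gives back Chapoton's ternary symmetry. For arbitrary
$\xb$, the defect is exactly
\begin{equation*}
  R(s;x,y,\yb,\xb)-R(s;y,x,\yb,\xb)=(1-\xb)(y-x)\,s\,(1+\yb s).
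\end{equation*}
Moreover, both polynomials in \eqref{r12} are symmetric in $x,\xb$ and in
$y,\yb$. This proves \cite[Conjecture 2.2]{note}.

\begin{corollary}
  \label{conj}
  For every $n$, the polynomial $\DD_n$ is invariant under each of the two
  exchanges $x\leftrightarrow\xb$ and $y\leftrightarrow\yb$ separately.
\end{corollary}

For $n\geq2$, these two exchanges generate all the permutations of the
variables that fix $\DD_n$. Indeed the monomials $y^{n-1}$ and $\yb^{n-1}$
occur, whereas $x^{n-1}$ and $\xb^{n-1}$ do not, since an interval with an atom
also has a coatom.

\medskip

The divisibility by $e_5$ determines the terms of highest degree.

\begin{theorem}
  \label{motzkin}
  For an interval of $\Tam_n$, the following conditions are equivalent:
  \begin{itemize}
  \item[(a)] it has degree $n-1$ in $(x,y)$ and degree $n-1$ in $(\xb,\yb)$,
  \item[(b)] it has degree $n-1$ in $(x,\yb)$ and degree $n-1$ in $(\xb,y)$,
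  \item[(c)] it has total degree $2n-2$.
  \end{itemize}
  These intervals form an antichain of $\Int(\Tam_n)$, and the sum of their
  monomials is
  \begin{equation}
    \label{top}
    \sum_{k\geq0}\frac1{k+1}\binom{2k}{k}\binom{n-1}{2k}
    (x\xb)^{n-1-k}(y\yb)^k .
  \end{equation}
  Their number is the Motzkin number $M_{n-1}$.
\end{theorem}

The proof is in Section~\ref{maximal}. The count for (a) is
\cite[Conjecture 4.7]{note}, where the antichain property is also suggested.
The count for (b) is stated there without proof. The coefficients of
\eqref{top} also appear in a closely related result of Hong \cite{hong}, on the
image of the pop-stack operator of $\Tam_n$.

\section{Generating series}

We first write an equation with one catalytic variable for the complete series.
This equation is quadratic, and its discriminant is a quartic polynomial in the
catalytic variable. The symmetry appears in the resolvent cubic of this quartic.

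\subsection{A catalytic equation}

Number the vertices of a tree $T$ from $1$ to $n$ in infix order, and let $T(i)$
be $i+1$ plus the number of vertices in the right subtree of $i$. We use the
classical description of Huang and Tamari \cite{HT}. Trees correspond
bijectively to the sequences such that
\begin{equation}
  \label{bracket}
  i<T(i)\leq n+1,\qquad T(j)\leq T(i)\ \text{ whenever }\ i<j<T(i),
\end{equation}
and $S\leq T$ if and only if $S(i)\geq T(i)$ for all $i$.

In this subsection, a child is always a vertex, never a leaf. Rotating the edge
between $i$ and its right child $j$ changes only the $i$th entry, which becomes
$j$. If $i$ is a left child in $T$, its parent is $T(i)$. Rotating the edge
between them changes only the $i$th entry, which becomes $T(T(i))$.

\begin{lemma}
  \label{stats}
  In the monomial of an interval $(S,T)$, the exponent
  \begin{itemize}
  \item of $y$ is the number of right children in $T$,
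  \item of $\yb$ is the number of left children in $S$,
  \item of $x$ is the number of vertices $i$ that have in $S$ a right child
    $j\geq T(i)$,
  \item of $\xb$ is the number of left children $i$ in $T$ such that $T(i)<S(i)$.
  \end{itemize}
\end{lemma}

\begin{proof}
  The first three points are immediate. For the last one, the lower cover of $T$
  attached to $i$ lies in the interval if and only if $T(T(i))\leq S(i)$. This
  implies $T(i)<S(i)$. Conversely, if $T(i)<S(i)$, then
  $T(T(i))\leq S(T(i))\leq S(i)$ by \eqref{bracket}.
\end{proof}

Let $1=v_1<\dots<v_d$ be the vertices on the left border of $T$, so that $v_d$
is the root, and put $v_{d+1}=n+1$. Then $v_{j+1}=T(v_j)$. For
$1\leq c\leq n+1$, one has
\begin{equation}
  \label{cut}
  c\in\{v_1,\dots,v_{d+1}\}\iff T(i)\leq c\ \text{ for all } i<c .
\end{equation}
The direct implication follows from \eqref{bracket}. Conversely, the condition
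on the right prevents the sequence $v_j$ from jumping over $c$.

If $c$ is the root of $S$, then $T(i)\leq S(i)\leq c$ for $i<c$. Hence
$c=v_\ell$ for some $\ell\leq d$. The interval is \emph{indecomposable} when
$\ell=1$.

For $1\leq j<d$, put $\epsilon_j=\xb$ if $T(v_j)<S(v_j)$ and $\epsilon_j=1$
otherwise. By Lemma~\ref{stats}, this is the contribution of the left child
$v_j$ to the power of $\xb$. Write the monomial of $(S,T)$ as
$W\epsilon_1\cdots\epsilon_{d-1}$, and define
\begin{equation*}
  B_k=t^n\,W\prod_{j<k}\epsilon_j\prod_{k\leq j<d}(\epsilon_j+u)
  \qquad(1\leq k\leq d).
\end{equation*}
The catalytic variable $u$ is thus \emph{added} to the weights along the
border, instead of multiplying them. With this choice, a divided difference
erases one weight, whatever its value:
\begin{equation}
  \label{erase}
  \frac{B_{k-1}-B_k}{u}
  =t^n\,W\prod_{j<k-1}\epsilon_j\prod_{k\leq j<d}(\epsilon_j+u)
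  \qquad(2\leq k\leq d).
\end{equation}
This is what allows us to follow $\xb$. Summing over all intervals of all sizes
$n\geq1$, we get three series
\begin{equation*}
  F=\sum B_1,\qquad H=\sum B_\ell,\qquad \Phi=\sum B_d=F|_{u=0}.
\end{equation*}
Let $\Theta$ be the sum of $B_1$ over the indecomposable intervals.

\begin{proposition}
  These series satisfy
  \begin{equation}
    \label{eq_F}
    F=\bigl(1+\yb(1+u)F\bigr)\Theta,\qquad H=(1+\yb\Phi)\,\Theta,
  \end{equation}
  and
  \begin{equation}
    \label{eq_Theta}
    \Theta=t\left(1+y\Phi+(\xb+u)
      \Bigl(xF+xy\,\frac{F-H}{u}+y\,\frac{H-\Phi}{u}\Bigr)\right).
  \end{equation}
\end{proposition}

\begin{proof}
  We use the recursive decomposition of \cite{slc}, and we treat $x,y,\yb$ as
  in \cite{note}.

  Suppose that $\ell>1$ and let $c=v_\ell$. Restricting $S$ and $T$ to
  $\{1,\dots,c-1\}$ and to $\{c,\dots,n\}$ gives an interval and an
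  indecomposable interval. By \eqref{bracket}, this is a bijection onto such
  pairs. The inverse grafts the trees of the first interval on the leftmost
  leaves of those of the second. It creates no right child, and one left child
  in each tree. In $S$, this gives a factor $\yb$. In $T$, the new left child is
  $v_{\ell-1}$, and $\epsilon_{\ell-1}=1$ because
  $T(v_{\ell-1})=S(v_{\ell-1})=c$. All other conditions in Lemma~\ref{stats} are
  unchanged. In $B_1$, all the border weights are shifted by $u$, including
  $\epsilon_{\ell-1}$. In $B_\ell$, only those of the indecomposable factor are
  shifted. This proves \eqref{eq_F}.

  The interval of size $1$ contributes $t$ to $\Theta$. Number the vertices of
  any other indecomposable interval from $0$ to $n$. By \eqref{bracket} and
  \eqref{cut}, it is obtained in a unique way from an interval $(S,T)$ on
  $\{1,\dots,n\}$ by setting
  \begin{equation*}
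    S(0)=n+1,\qquad T(0)=v_k,\qquad 1\leq k\leq d+1,
  \end{equation*}
  and all these choices are allowed.

  In the lower tree, $0$ is the root and its right child is $v_\ell$. There is
  no new factor $\yb$, and there is a new factor $x$ exactly when $k\leq\ell$.

  In the upper tree, if $k\geq2$, then $v_{k-1}$ becomes the right child of $0$,
  which gives a factor $y$. The vertices $v_1,\dots,v_{k-2}$ remain left
  children but leave the border. If $2\leq k\leq d$, the weight $\epsilon_{k-1}$
  is lost, as $v_{k-1}$ is no longer a left child. Finally, if $k\leq d$, then
  $0$ is a left child on the border, and its weight is $\xb$ since $T(0)<S(0)$.

  By \eqref{erase}, the contribution of the new interval to $\Theta$ is
  therefore
  \begin{equation*}
    \begin{array}{ll}
      t\,x\,(\xb+u)\,B_1 & \text{if } k=1,\\[2pt]
      t\,xy\,(\xb+u)\,(B_{k-1}-B_k)/u & \text{if } 1<k\leq\ell,\\[2pt]
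      t\,y\,(\xb+u)\,(B_{k-1}-B_k)/u & \text{if } \ell<k\leq d,\\[2pt]
      t\,y\,B_d & \text{if } k=d+1.
    \end{array}
  \end{equation*}
  The sums over $k$ telescope, and summing over $(S,T)$ gives \eqref{eq_Theta}.
\end{proof}

After substituting for $H$, equation \eqref{eq_Theta} reads
\begin{equation*}
  u\Theta/t=u-\xb y\Phi+x(u+\xb)(u+y)F+y(1-x)(u+\xb)(1+\yb\Phi)\Theta .
\end{equation*}
Multiplying by $1+\yb(1+u)F$ turns $\Theta$ into $F$. We obtain the catalytic
equation
\begin{equation}
  \label{catalytic}
  c_2F^2+c_1F+c_0=0,
\end{equation}
where
\begin{align*}
  c_2&=x\yb\,(u+1)(u+\xb)(u+y),\\
  c_1&=(x+\yb)\,u^2+Ku+\xb y\,(1-x\yb\,\Phi),\\
  c_0&=u-\xb y\,\Phi,
\end{align*}
and
\begin{equation}
  \label{def_K}
  K=y+\yb+x\xb+y\yb\,(1-x-\xb)\,\Phi-1/t .
\end{equation}

\subsection{A quartic with five parameters}
\label{quartic}

Let $a_1,\dots,a_5$ be five variables. Put $\sigma=a_1+a_2$ and $\pi=a_1a_2$,
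and let $\alpha,\beta,\gamma$ be the elementary symmetric functions of
$a_3,a_4,a_5$. Those of all five variables are
\begin{equation}
  \label{elem}
  \begin{gathered}
    e_1=\sigma+\alpha,\qquad e_2=\pi+\sigma\alpha+\beta,\qquad
    e_3=\pi\alpha+\sigma\beta+\gamma,\\
    e_4=\pi\beta+\sigma\gamma,\qquad e_5=\pi\gamma .
  \end{gathered}
\end{equation}
With two more variables $\rho$ and $s$, consider the quartic
\begin{equation*}
  Q(u)=\Bigl(\sigma u^2-\frac{\rho}{s}\,u+\gamma(1-\pi s)\Bigr)^2
  -4\pi\,(u+a_3)(u+a_4)(u+a_5)(u-\gamma s).
\end{equation*}
It is symmetric in $a_1,a_2$ and in $a_3,a_4,a_5$, but not in all five
variables. Families of genus one curves such as $Y^2=Q(u)$ are known to carry
Weyl group symmetries that their equations do not display, see for instance
\cite{sakai}. This suggested the next lemma, whose proof is a direct expansion.

Recall that the resolvent cubic of $q_4u^4+\dots+q_0$ is
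\begin{equation*}
  L(\theta)=\theta^3-q_2\theta^2+(q_1q_3-4q_0q_4)\,\theta
  +4q_0q_2q_4-q_1^2q_4-q_0q_3^2 .
\end{equation*}
If the quartic has roots $u_1,\dots,u_4$, the roots of $L$ are
$q_4(u_1u_2+u_3u_4)$ and the two similar expressions. Hence the discriminant of
$L$ vanishes when the quartic has the form $(u-u_0)^2(b_2u^2+b_1u+b_0)$. This is
a polynomial identity in $u_0,b_0,b_1,b_2$, so it also holds when $q_4=0$.

\begin{lemma}
  \label{resolvent}
  The resolvent cubic of $Q$ satisfies
  \begin{equation*}
    L\bigl(2\sigma\gamma(1-\pi s)-4e_5s\nu\bigr)=-\frac{64\,e_5^2}{s}\,\Gamma(\nu),
  \end{equation*}
  where
  \begin{multline}
    \label{Gamma}
    \Gamma(\nu)=(\rho+e_2s)(\rho-1-e_4s^2)
    +\frac s4\,(\rho\nu+e_1-e_3s+e_5s^2)^2\\
    +s^2(\nu+e_1)(e_3-e_4s\nu+e_5s^2\nu^2)
    +e_5s^3\bigl((1+e_2s)\nu+e_3s\bigr).
  \end{multline}
\end{lemma}

\begin{proof}
  For any quartic written as $(p_2u^2+p_1u+p_0)^2-4\sum_{i=0}^4m_iu^i$, expanding
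  the definition of $L$ gives
  \begin{multline}
    \label{general}
    -\tfrac1{64}\,L(2p_0p_2-4\lambda)
    =\tfrac14(p_1\lambda-I_1)^2+\lambda^3-I_2\lambda^2+I_3\lambda\\
    -m_0m_4\,p_1^2+I_4\,p_1+I_5,
  \end{multline}
  with
  \begin{align*}
    I_1&=p_2m_1+p_0m_3,\qquad I_2=m_2+p_0p_2,\\
    I_3&=m_1m_3-4m_0m_4+p_0p_2m_2+p_2^2m_0+p_0^2m_4,\\
    I_4&=p_2m_0m_3+p_0m_1m_4,\\
    I_5&=m_2(4m_0m_4-p_2^2m_0-p_0^2m_4)-m_0m_3^2-m_1^2m_4-p_0p_2m_1m_3 .
  \end{align*}
  In our case, $p_2=\sigma$, $p_1=-\rho/s$, $p_0=\gamma(1-\pi s)$ and
  \begin{gather*}
    m_4=\pi,\qquad m_3=\pi(\alpha-\gamma s),\qquad m_2=\pi(\beta-\alpha\gamma s),\\
    m_1=\pi\gamma(1-\beta s),\qquad m_0=-\pi\gamma^2s .
  \end{gather*}
  Thus $m_0m_4=-e_5^2s$. Collecting the powers of $s$ and using \eqref{elem}, we
  find
  \begin{align*}
    I_1/e_5&=\sigma(1-\beta s)+(1-\pi s)(\alpha-\gamma s)=e_1-e_3s+e_5s^2,\\[2pt]
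    I_2&=\pi(\beta-\alpha\gamma s)+\sigma\gamma(1-\pi s)=e_4-e_1e_5s,\\[2pt]
    I_3/e_5&=\pi(1-\beta s)(\alpha-\gamma s)
      +\sigma(1-\pi s)(\beta-\alpha\gamma s)\\
    &\qquad+\gamma\bigl((1+\pi s)^2-\sigma^2s\bigr)\\
    &=e_3+(e_5-e_1e_4)s+e_2e_5s^2,\\[2pt]
    I_4/e_5^2&=(1-\pi s)(1-\beta s)-\sigma s(\alpha-\gamma s)=1-e_2s+e_4s^2,\\[2pt]
    I_5/e_5^2&=-(\beta-\alpha\gamma s)\bigl((1+\pi s)^2-\sigma^2s\bigr)
      +\pi s(\alpha-\gamma s)^2-\pi(1-\beta s)^2\\
    &\qquad-\sigma(1-\pi s)(1-\beta s)(\alpha-\gamma s)\\
    &=-e_2+e_1e_3s-e_2e_4s^2+e_3e_5s^3 .
  \end{align*}
  Setting $\lambda=e_5s\nu$ in \eqref{general} and multiplying by $s/e_5^2$ gives
  \eqref{Gamma}.
\end{proof}

Write $\Gamma=g_3\nu^3+g_2\nu^2+g_1\nu+g_0$. These coefficients lie in
$\QQ[e_1,\dots,e_5,\rho,s]$, and
\begin{equation*}
  g_3=e_5s^4,\quad g_2=\tfrac14\rho^2s+O(s^3),\quad g_1=O(s),\quad
  g_0=\rho(\rho-1)+O(s).
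\end{equation*}
The normalized discriminant
\begin{equation*}
  \delta(\rho,s)=-16\,s^{-3}\bigl(g_1^2g_2^2-4g_0g_2^3-4g_1^3g_3
  +18g_0g_1g_2g_3-27g_0^2g_3^2\bigr)
\end{equation*}
is therefore a polynomial, and $\delta(\rho,0)=\rho^7(\rho-1)$. Since $1$ is a
simple root, there is a unique series $\Omega\in\QQ[e_1,\dots,e_5][[s]]$ such
that
\begin{equation}
  \label{def_Omega}
  \delta(\Omega(s),s)=0,\qquad\Omega(0)=1 .
\end{equation}
This is the series of Theorem~\ref{main}. By construction, it is algebraic and
its coefficients are symmetric in $a_1,\dots,a_5$.

\begin{lemma}
  \label{shape}
  One has $\Omega=1+e_4s^2+\sum_{k\geq3}\omega_ks^k$, where $\omega_k$ is
  homogeneous of degree $2k$ and divisible by $e_5$.
\end{lemma}

\begin{proof}
  Give weight $1$ to $\nu$ and to the $a_i$, weight $-2$ to $s$ and weight $0$ to
  $\rho$. Then $\Gamma$ and $\delta$ are homogeneous of weight $0$. By
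  uniqueness, so is $\Omega$, and its coefficient of $s^k$ has degree $2k$.

  Now set $e_5=0$ and $\rho=1+e_4s^2$. With $X=\nu+e_1$ and $Y=e_4s^2\nu-e_3s$,
  formula \eqref{Gamma} becomes
  \begin{equation*}
    \Gamma=\tfrac s4(X+Y)^2-sXY=\tfrac s4(X-Y)^2 .
  \end{equation*}
  So $g_3=0$ and $g_1^2=4g_0g_2$, whence $\delta=0$. By uniqueness again,
  $\Omega\equiv1+e_4s^2$ modulo $e_5$. The coefficients of $s$ and $s^2$ have
  degree less than $5$, so this congruence determines them.
\end{proof}

\begin{lemma}
  \label{criterion}
  Let $a_1,\dots,a_5$ be nonzero elements of a field $\KK$ of characteristic
  zero. Let $\rho\in1+t\KK[[t]]$ and let $s\in t\KK[[t]]$ be nonzero. If $Q$ has
  a multiple root, then $\rho=\Omega(s)$.
\end{lemma}

\begin{proof}
  The cubic $L$ has a multiple root. As $e_5s\neq0$, so does $\Gamma$ by
  Lemma~\ref{resolvent}, and thus $\delta(\rho,s)=0$. Since
  $\partial_\rho\delta(1,0)=1$, we get
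  \begin{equation*}
    0=\delta(\rho,s)-\delta(\Omega(s),s)=(\rho-\Omega(s))\,(1+O(t)).\qedhere
  \end{equation*}
\end{proof}

\subsection{Algebraicity and fivefold symmetry}
\label{algebraic}

\begin{proof}[Proof of Theorem~\ref{main}]
  We apply to \eqref{catalytic} the quadratic method of Brown and Tutte (see
  \cite{BMJ}), as is done in \cite{BCP} for $x=\xb=1$ and $y=\yb$. Let
  $A=\QQ[x,y,\yb,\xb]$. The series $G=t\,(2c_2F+c_1)$ belongs to $A[u][[t]]$ and
  is congruent to $-u$ modulo $t$. It therefore vanishes at some
  $u=u_0\in tA[[t]]$. By \eqref{catalytic},
  \begin{equation*}
    G^2=t^2\,(c_1^2-4c_0c_2),
  \end{equation*}
  so $u_0$ is a multiple root of $c_1^2-4c_0c_2$. This polynomial in $u$ is
  exactly $Q(u)$ for
  \begin{equation*}
    (a_1,a_2,a_3,a_4,a_5)=(x,\yb,1,\xb,y),\qquad s=\Phi,\qquad\rho=-K\Phi .
  \end{equation*}
  As $\Phi=t+O(t^2)$, we have $\rho=1+O(t)$, and Lemma~\ref{criterion} gives
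  $-K\Phi=\Omega(\Phi)$. By \eqref{def_K}, this means that
  \begin{equation*}
    \Phi/t=\Omega(\Phi)+(y+\yb+x\xb)\,\Phi+y\yb\,(1-x-\xb)\,\Phi^2 ,
  \end{equation*}
  which proves \eqref{eq_main}. The properties of $\Omega$ are given by
  \eqref{def_Omega} and Lemma~\ref{shape}. The polynomial $\delta$ remains
  nonzero after specializing the $a_i$, so $R$ is algebraic. The same holds for
  $\Phi$, the compositional inverse of $s/R(s)$.
\end{proof}

\begin{remark}
  Solving \eqref{def_Omega} up to order $5$ gives the values of $r_3,r_4,r_5$
  displayed before Theorem~\ref{main}. When all variables equal $1$, the
  cumulants are $3,4,5,10,27$, and \eqref{lagrange} returns the known numbers of
  intervals $1,3,13,68,399,2530$.
\end{remark}

\subsection{Intervals of maximal degree}
\label{maximal}

\begin{proof}[Proof of Theorem~\ref{motzkin}]
  For $k\geq3$, the polynomial $\omega_k$ is divisible by the variable that is
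  set to $1$. Hence $r_k$ has total degree less than $2k$. By \eqref{lagrange}
  and \eqref{r12}, the part of degree $2n-2$ of $\DD_n$ is
  \begin{equation*}
    \frac1n\,[s^{n-1}]\,(1+x\xb\,s+x\xb y\yb\,s^2)^n ,
  \end{equation*}
  which is \eqref{top}. Every monomial in this sum satisfies (a) and (b), and
  each of (a) and (b) implies (c). This proves the equivalence and the count.

  To see that these intervals form an antichain, we list them. Consider a rooted
  plane tree with $n+1$ leaves in which every internal vertex has at least two
  children, the first and the last of them being leaves. Let $S$ (resp.\ $T$) be
  obtained by expanding each internal vertex into a right (resp.\ left) comb.
  Every expansion of the plane tree into a binary tree lies between $S$ and $T$.
  Since last children are leaves, every upward rotation of $S$ takes place
  inside one comb, and so yields another expansion. The same holds for the
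  downward rotations of $T$. As a binary tree has $n-1$ internal edges, $(S,T)$
  satisfies (b).

  Label each leaf of the plane tree by $+1$ if it is a first child, by $-1$ if
  it is a last child, and by $0$ otherwise. Read the labels from left to right,
  omitting the two extreme leaves. This is a bijection onto the Motzkin paths of
  length $n-1$, because such a path factors uniquely into flat steps and arches.
  In the binary trees, a leaf labelled $+1$ is a left leaf of both $S$ and $T$,
  and a leaf labelled $-1$ is a right leaf of both. A leaf labelled $0$ is a
  left leaf of $S$ and a right leaf of $T$. The $i$th step of the path is thus
  \begin{equation*}
    \mathbf 1_{T(i)>i+1}-\mathbf 1_{S(i)=i+1}.
  \end{equation*}
  So we have found $M_{n-1}$ distinct intervals, hence all of them. Each step
  weakly decreases when $(S,T)$ increases in $\Int(\Tam_n)$, and the steps add
  up to $0$. Two comparable intervals of our list therefore have the same path,
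  and are equal.
\end{proof}

\section{Some specializations}

The symmetry in five variables is useful even when $\xb=1$. It allows us to
take $a_1=a_2=1$, and the quartic $Q$ then becomes a cubic.

\begin{lemma}
  \label{cubic}
  Let $x,y,\yb$ be nonzero elements of a field $\KK$ of characteristic zero, with
  sum $\alpha$ and product $\gamma$. Let $f\in t+t^2\KK[[t]]$. The polynomial
  \begin{multline*}
    \Delta(u)=\bigl(2u^2+(\alpha-\gamma f-1/t)\,u+\gamma(1-f)\bigr)^2\\
    -4(u+x)(u+y)(u+\yb)(u-\gamma f)
  \end{multline*}
  has degree $3$ and leading coefficient $-4/t$. If it has a multiple root, then
  $f=\sum_n\DD_n(x,y,\yb,1)\,t^n$.
\end{lemma}

\begin{proof}
  The first claim is immediate. The polynomial $\Delta$ is $Q$ for the
  parameters $(1,1,x,y,\yb)$, with $s=f$ and $\rho=f/t-\alpha f+\gamma f^2$. By
  Lemma~\ref{criterion}, $f/t=\Omega(f)+\alpha f-\gamma f^2$. By
  Theorem~\ref{main}, the right-hand side is $R(f)$ at $\xb=1$.
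\end{proof}

\subsection{Closed formulas}

Bostan, Chyzak and Pilaud \cite[Theorem 1]{BCP} proved that the coefficient of
$z^k$ in $\DD_n(1,z,z,1)$ is $\frac2{n(n+1)}\binom{n+1}{k+2}\binom{3n}{k}$. By
the ternary symmetry, this can be written
\begin{equation}
  \label{two}
  \DD_n(z,z,1,1)=\frac2{n(n+1)}\,[U^{n-1}]\,(1+U)^{n+1}(1+zU)^{3n}.
\end{equation}
Here are the analogous formulas with one and with three variables equal to $z$.

\begin{proposition}
  Let $\phi=1+2U+zU^2$. Then
  \begin{align}
    \label{one}
    \DD_n(z,1,1,1)&=\frac2{n(n+1)}\,[U^{n-1}]\,
      \frac{(1+zU)^{n+1}\phi^{2n}}{(1+U)^n},\\
    \label{three}
    \DD_n(z,z,z,1)&=\frac{3\,z^{n-1}}{n(2n+1)}\,[U^{n-1}]\,\phi^{2n+1}.
  \end{align}
  In particular, for $0\leq 2k\leq n-1$, the number of intervals of degree
  $n-1+k$ in $(x,y,\yb)$ is
  \begin{equation*}
    \frac{3\cdot2^{\,n-1-2k}\,(2n)!}{n\;k!\,(n-1-2k)!\,(n+2+k)!}\,.
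  \end{equation*}
\end{proposition}

The case $k=0$ is \cite[Proposition 4.4]{note}. The parametrization used below
for \eqref{one} can also be extracted from the canopy series of \cite{FH,FFN}.

\begin{proof}
  Take first $(x,y,\yb)=(z,1,1)$, and define series $U$ and $f$ in $t$, without
  constant term, by
  \begin{equation*}
    t=\frac{U(1+U)}{(1+zU)\,\phi^2},\qquad 1+f=\frac{(1-zU^2)\,\phi}{1+U}.
  \end{equation*}
  Then
  \begin{equation*}
    \Delta(u)=\frac{\phi^2\,(u-zU)^2}{U^2(1+U)^2}\,
    \bigl((1-zU^2)^2-4U(1+U)(1+zU)\,u\bigr).
  \end{equation*}
  Indeed, both sides are cubics with leading coefficient $-4/t$, and their
  values at $u=0,-1,-z$ are the squares of
  \begin{equation*}
    z(1+f),\qquad 1/t,\qquad z\,\phi\,(1+2zU+zU^2)/U .
  \end{equation*}
  By Lemma~\ref{cubic}, $f$ is the generating series of the $\DD_n(z,1,1,1)$.
  With $N=\phi^2-4U(1+U)(1+zU)^2$, one has
  \begin{equation*}
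    \frac{df}{dU}=\frac N{(1+U)^2},\qquad
    \frac1t\,\frac{dt}{dU}=\frac N{U(1+U)(1+zU)\,\phi}.
  \end{equation*}
  Hence $t^2\,df/dt=U^2/\phi$, whose derivative in $U$ is $2U(1+U)/\phi^2$.
  Extracting the coefficient of $t^{n+1}$ by Lagrange inversion gives \eqref{one}.

  Take now $x=y=\yb=z$, and define $U$ and $f$ by
  \begin{equation*}
    zt=U/\phi^2,\qquad zf=U-U^2-zU^3 .
  \end{equation*}
  With $\psi=z+(1+z)U+zU^2$, we have
  \begin{equation*}
    z^{-4}\Delta(zv)=(\psi-v\phi/U)^2\,\bigl((1-U)^2-4Uv\bigr).
  \end{equation*}
  Indeed, both sides are cubics in $v$ with leading coefficient $-4\phi^2/U$,
  and their values at $v=0,-1,z^2f$ are the squares of
  \begin{equation*}
    (1-U)\,\psi,\qquad (1+U)^3(1+zU)/U,\qquad U(1+zU)^3(1-U-2zU^2).
  \end{equation*}
  So Lemma~\ref{cubic} applies again. The derivative of $zf$ in $U$ is
  $\phi-2U\phi'$, and Lagrange inversion gives
  \begin{align*}
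    z^{1-n}\,\DD_n(z,z,z,1)&=\frac1n\,[U^{n-1}]\,(\phi-2U\phi')\,\phi^{2n}\\
    &=\frac1n\Bigl(1-\frac{2(n-1)}{2n+1}\Bigr)[U^{n-1}]\,\phi^{2n+1}.
  \end{align*}
  This is \eqref{three}. The last claim follows from the multinomial theorem.
\end{proof}

\subsection{Real roots}

The next statement was observed experimentally in \cite[\S4.2]{note}.

\begin{proposition}
  All the roots of the polynomials $\DD_n(z,1,1,1)$, $\DD_n(z,z,1,1)$ and
  $z^{1-n}\,\DD_n(z,z,z,1)$ are real, negative and simple.
\end{proposition}

\begin{proof}
  We use the classical argument for Rodrigues formulas. Let $h$ be smooth on an
  open interval, and suppose that $h,h',\dots,h^{(n-2)}$ tend to $0$ at both
  ends. By Rolle's theorem, $h^{(n-1)}$ has at least $n-1$ distinct zeros in the
  interval. In each case, this will give as many distinct negative roots as the
  degree allows.

  Put $z=w/(w-1)$ with $0<w<1$. By Taylor's formula, \eqref{two} is a nonzero
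  multiple of $h^{(n-1)}(w)$ for $h=w^{n+1}(w-1)^{3n}$. This gives $n-1$ negative
  roots.

  Put $z=1-1/w^2$ with $0<w<1$. In the same way, \eqref{three} is a nonzero
  multiple of $h^{(n-1)}(w)$ for $h=(w^2-1)^{2n+1}$. This derivative has at
  least $n-1$ zeros in $(-1,1)$. By parity, at least $\lfloor(n-1)/2\rfloor$ of
  them lie in $(0,1)$, and this is the degree of $z^{1-n}\,\DD_n(z,z,z,1)$.

  Finally, put $z=1-w^2$ with $w>1$, and view \eqref{one} as a residue at $U=0$.
  Let $X=(1+zU)/w$ and $\eta=(X+1/X)/2$. Then $\eta$ is a local coordinate near
  $U=0$, where it takes the value $\eta_0=(w+1/w)/2$, and
  \begin{equation*}
    z\phi=w^2(X^2-1),\quad z^2U(1+U)=2w^2X(\eta-\eta_0),\quad
    dU=\frac{2wX^2\,d\eta}{z(X^2-1)}.
  \end{equation*}
  So \eqref{one} is a nonzero multiple of the residue of
  $h\,d\eta/(\eta-\eta_0)^n$, hence of $h^{(n-1)}(\eta_0)$, where
  \begin{equation*}
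    h(\eta)=X^3(1-X^2)^{2n-1},\qquad X=\eta-\sqrt{\eta^2-1}.
  \end{equation*}
  Near $\eta=1$, this function is $(\eta-1)^{n-1/2}$ times a convergent series
  in $\sqrt{\eta-1}$. Near infinity, it is a convergent series in $1/\eta$
  without constant term. Thus $h^{(n-1)}$ has at least $n-1$ zeros in
  $(1,\infty)$, which give $n-1$ negative roots.
\end{proof}

\subsection{Open questions}

Our proof of Corollary~\ref{conj} is not bijective, and the problem raised in
\cite{note} of finding an involution remains open.

The polynomials $\omega_3,\omega_4,\omega_5$ have nonnegative coefficients. We
do not know whether this holds for all the $\omega_k$. If it does, one would
like a family of objects counted by $\omega_k$ on which the symmetry in five
variables is visible.

\begin{thebibliography}{FFN23}

\bibitem[BCP26]{BCP}
A.~Bostan, F.~Chyzak and V.~Pilaud.
Refined product formulas for Tamari intervals.
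\emph{Electron. J. Combin.} 33(1), P1.62, 2026. arXiv:2303.10986.

\bibitem[BMJ06]{BMJ}
M.~Bousquet-M\'elou and A.~Jehanne.
Polynomial equations with one catalytic variable, algebraic series and map
enumeration. \emph{J. Combin. Theory Ser. B} 96:623--672, 2006.

\bibitem[Cha06]{slc}
F.~Chapoton.
Sur le nombre d'intervalles dans les treillis de Tamari.
\emph{S\'em. Lothar. Combin.} 55, B55f, 2006.

\bibitem[Cha18]{note}
F.~Chapoton.
Une note sur les intervalles de Tamari.
\emph{Ann. Math. Blaise Pascal} 25(2):299--314, 2018.
Statements are numbered as in arXiv:1711.05027.

\bibitem[FFN23]{FFN}
W.~Fang, \'E.~Fusy and P.~Nadeau.
Tamari intervals and blossoming trees. arXiv:2312.13159.

\bibitem[FH19]{FH}
\'E.~Fusy and A.~Humbert.
Bijections for generalized Tamari intervals via orientations. arXiv:1906.11588.

\bibitem[Hon22]{hong}
L.~Hong.
The pop-stack-sorting operator on Tamari lattices. arXiv:2201.10030.

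\bibitem[HT72]{HT}
S.~Huang and D.~Tamari.
Problems of associativity: a simple proof for the lattice property of systems
ordered by a semi-associative law.
\emph{J. Combin. Theory Ser. A} 13:7--13, 1972.

\bibitem[NS06]{NS}
A.~Nica and R.~Speicher.
\emph{Lectures on the Combinatorics of Free Probability}.
Cambridge University Press, 2006.

\bibitem[Sak01]{sakai}
H.~Sakai.
Rational surfaces associated with affine root systems and geometry of the
Painlev\'e equations. \emph{Comm. Math. Phys.} 220:165--229, 2001.

\end{thebibliography}

\end{document}
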